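\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}
\newcommand{\den}[2]{(#1\,\|\,#2)}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rep}{rep}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\title{Denominator Vectors Beyond Acyclic Seeds}
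\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The denominator conjecture of Fomin--Zelevinsky is proven, with respect to every initial seed, for all skew-symmetrizable cluster algebras of affine type and for all those of rank three. It is disproven for an acyclic cluster algebra of rank four and for every wild tree quiver. The source-sink conjectures of Reading--Stella are shown to fail already in affine type.

\medskip\noindent\emph{Key words:} acyclic cluster algebras; denominator vectors; valued quivers

\noindent\emph{2020 Mathematics Subject Classification:} 13F60; 16G20
\end{abstract}

\section{Introduction}

The \emph{denominator conjecture} of Fomin and Zelevinsky \cite[Conjecture~7.6]{FZ4} asserts that, with respect to any initial seed, distinct cluster monomials have distinct denominator vectors. When the initial seed is acyclic, these vectors are dimension vectors of rigid representations. On this basis the conjecture was proven for acyclic initial seeds by Caldero and Keller \cite{CK} in the skew-symmetric case and by Rupel and Stella \cite{RuS} in general. The main theorem of \cite{RuS} settles several other conjectures under the same hypothesis, among them the source-sink recursions of Reading and Stella \cite[Conjectures~2.7 and~2.8]{ReS}.

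Some parts of that theorem have since been freed from any hypothesis: Cao and Li \cite{CL} proved \cite[Conjectures~7.4 and~7.5]{FZ4} for all skew-symmetrizable cluster algebras. Others cannot be extended. Both \cite[Conjecture~7.17]{FZ4} and the claim that the denominator vectors of a cluster form a $\ZZ$-basis fail at non-acyclic seeds \cite{BMR,FK}.

The denominator conjecture itself is false in general, by a rank four example of Fei \cite{Fei}. Fu and Geng \cite{FGfin} proved it at every seed in finite type, using a computer for the exceptional types. It also holds for certain triangulated surfaces \cite{FGsurf,Yu}. For cluster variables, as opposed to cluster monomials, it is known in skew-symmetric affine type \cite{FGtame} and follows in rank three from the work of Lee, Li, and Schiffler \cite{LLS}. Yurikusa \cite{Yu} asks which cluster algebras satisfy it.

The goal of this note is to determine how far the results of \cite{RuS} survive when the initial seed is arbitrary. We say that the denominator conjecture \emph{holds} for a cluster algebra if it is true with respect to every seed.

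\begin{Theorem}\label{thm:main}\leavevmode
\begin{enumerate}\itemsep=0pt
\item[$(a)$] The denominator conjecture holds for every skew-symmetrizable cluster algebra of affine type.
\item[$(b)$] It holds for every skew-symmetrizable cluster algebra of rank at most three, acyclic or not.
\item[$(c)$] It fails for an acyclic cluster algebra of rank four. For the cluster algebra of a tree quiver without multiple arrows, it holds if and only if the tree is a Dynkin or an extended Dynkin diagram.
\item[$(d)$] Conjectures~{\rm 2.7} and~{\rm 2.8} of~{\rm\cite{ReS}} fail in affine type $\widetilde A_{3,1}$.
\end{enumerate}
\end{Theorem}

The main tool is a formula for the denominators of an acyclic cluster algebra with respect to an arbitrary seed. Part~(a) also gives a computer-free proof of the theorem of \cite{FGfin}. We do not obtain a complete classification: for wild acyclic types of rank at least four other than the trees in~(c), we have only a sufficient condition for failure.

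\section{Valued quivers and cluster characters}\label{sec:background}

We refer to \cite{FZ4} for the basic theory of cluster algebras. Neither the denominator vectors nor the cluster complex depend on the coefficients \cite{CL,FZ4}, so we suppress these from the notation.

For a cluster variable $x$ and a cluster monomial $z$, write $\den{x}{z}$ for the exponent of $x$ in the denominator of $z$ with respect to a cluster containing $x$. By \cite{CL}, this does not depend on the chosen cluster. Moreover, when $z$ is a cluster variable, it equals $-1$ if $z=x$, it vanishes if $z\neq x$ lies in a common cluster with $x$, and it is positive otherwise. For a mutation $z_k\mapsto z_k'$ of a seed with exchange matrix $(b_{ij})$, we have
\begin{equation}\label{eq:recursion}
\den{x}{z_k}+\den{x}{z_k'}=\max\Big(\sum_i[b_{ik}]_+\den{x}{z_i},\ \sum_i[-b_{ik}]_+\den{x}{z_i}\Big).
\end{equation}

\begin{Lemma}\label{lem:restrict}
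If the denominator conjecture holds for $B$, then it holds for every principal submatrix of every matrix mutation equivalent to $B$.
\end{Lemma}
\begin{proof}
Mutate only at the indices of the submatrix. By \eqref{eq:recursion}, the resulting denominator vectors are those of the submatrix, extended by zeros. The resulting cluster monomials specialize to those of the submatrix when the remaining variables are set to $1$.
\end{proof}

Now let $B$ be an acyclic $n\times n$ exchange matrix with symmetrizer $D=\operatorname{diag}(d_1,\dots,d_n)$ and cluster $(x_1,\dots,x_n)$. Let $\rep_\FF(Q,D)$ be the hereditary category of representations of its valued quiver over a finite field $\FF$, as in \cite[Section~2]{RuS}. Write $\cQ=\RR^n$ for its real Grothendieck group, with basis the classes $\alpha_i$ of the simples. Let $\hom$ and $\ext$ denote the $\FF$-dimensions of $\Hom$ and $\Ext=\Ext^1$. The Euler form is $\eu{V}{W}=\hom(V,W)-\ext(V,W)$, and we set
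\[
q(v)=\eu{v}{v},\qquad \varepsilon(V,W)=\ext(V,W)+\ext(W,V).
\]
We write $\tau$ both for the Auslander--Reiten translation and for the Coxeter transformation, so that
\[
\ext(V,W)=\hom(W,\tau V)=\hom(\tau^{-1}W,V),\qquad \eu{v}{w}=-\eu{\tau^{-1}w}{v}.
\]
By \emph{heredity} we mean that $\Ext(V,W)$ surjects onto $\Ext(V',W'')$ for any subrepresentation $V'\subset V$ and any quotient $W''$ of $W$.

A representation $V$ is \emph{rigid} if $\Ext(V,V)=0$, and \emph{exceptional} if it is also indecomposable. A rigid direct sum of $n$ distinct exceptional representations is \emph{tilting}. The following facts are standard (cf.~\cite{DR,HR}). A rigid representation is determined by its class, and the classes of its distinct indecomposable summands are linearly independent. The endomorphism ring of an exceptional representation is a division ring. If $U\not\cong V$ are exceptional and $U\oplus V$ is rigid, then $\Hom(U,V)=0$ or $\Hom(V,U)=0$.

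\begin{Theorem}[\cite{Ru1,Ru2}, see {\cite[Section~2]{RuS}}]\label{th:characters}\leavevmode
\begin{enumerate}\itemsep=0pt
\item[$(a)$] There is a bijection $V\mapsto x_V$, taking direct sums to products, from rigid representations to cluster monomials not involving $x_1,\dots,x_n$. The variable $x_i$ is compatible with $x_V$ if and only if $V$ vanishes at vertex $i$.
\item[$(b)$] If $V$ is rigid of class $v$, then it has $P_{v,e}(|\FF|)$ subrepresentations of class $e$, where $P_{v,e}$ is a polynomial independent of $\FF$. With principal coefficients $y$,
\[
x_V=\sum_e P_{v,e}(1)\,y^e\prod_{i=1}^n x_i^{-(\eu{e}{\alpha_i}+\eu{\alpha_i}{v-e})/d_i}.
\]
\item[$(c)$] Mutation of $(x_1,\dots,x_n)$ at a sink or a source $k$ transforms this bijection by the reflection functor, on representations having no simple summand at $k$.
\end{enumerate}
\end{Theorem}

The seed with respect to which we take denominators will usually differ from this acyclic one. The next lemma describes it by a tilting representation.

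\begin{Lemma}\label{lem:setup}
Suppose $Q$ is connected and of infinite type, and that the denominator conjecture fails at some seed. After replacing the acyclic seed by another with the same valued quiver, the failing cluster corresponds to a tilting representation $T=\bigoplus T_i$, and there are nonzero rigid representations $X$, $Y$ with
\[
\den{x_{T_i}}{x_X}=\den{x_{T_i}}{x_Y}\qquad\text{for all }i.
\]
Here $T$, $X$, $Y$ have no preinjective summands, and no two of them share a summand.
\end{Lemma}
\begin{proof}
Mutate the acyclic seed once at each vertex, always at a source. By Theorem~\ref{th:characters}(c), this acts by $\tau^{-1}$ on non-injective exceptional representations. It turns the injectives into the new variables $x_i$ and the old variables $x_i$ into projectives. Iterating, any finite set of cluster variables becomes preprojective or regular.

Now take two distinct monomials with the same denominator vector and cancel their common factors. The exponents of the $x_{T_i}$ are read off from the negative entries of this vector, so they cancel completely. Finally, if $X=0$ then $T\oplus Y$ is rigid, which forces $Y=0$, and vice versa.
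\end{proof}

Fix a rigid representation $T$. For any $X$, let $\sft X$ be the sum of the images of all maps $T\to X$, let $\sff X=X/\sft X$, and let $\sfr X$ be the intersection of the kernels of all maps $X\to T$. Heredity gives
\[
\Ext(T,\sft X)=\Ext(X/\sfr X,T)=\Ext(X/\sfr X,\sft Y)=0
\]
for all $X$, $Y$. It follows that
\[
\Hom(T,\sff X)=\Hom(\sfr X,T)=\Hom(\sft X,\sff Y)=\Hom(\sfr X,Y/\sfr Y)=0,
\]
and that for each summand $U$ of $T$ we have
\begin{equation}\label{eq:ext}
\ext(U,X)=-\eu{U}{\sff X},\qquad \ext(X,U)=-\eu{\sfr X}{U}.
\end{equation}

\section{Deducing the denominator conjecture}

In this section we prove parts (a) and (b) of Theorem~\ref{thm:main}. We begin with the counterpart of \cite[Proposition~5]{RuS} for an arbitrary seed. Other representation-theoretic descriptions of denominators, in the skew-symmetric case, appear in \cite{BM,BMR,Fei}.

\begin{Proposition}\label{prop:formula}
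For $U$ exceptional and $V$ rigid, we have
\[
q(U)\,\den{x_U}{x_V}=\max_{S\subset V}\big(-\eu{S}{U}-\eu{U}{V/S}\big).
\]
\end{Proposition}
\begin{proof}
Let $N$ be the convex hull of the vectors $e$ with $P_{v,e}\ne0$. For large $\FF$, these vectors are exactly the classes of subrepresentations of $V$. If $S$ and $S'$ both have class a vertex $e$ of $N$, then $[S\cap S']+[S+S']=2e$ forces $S=S'$. Thus $P_{v,e}=1$ at each vertex. Consequently, for every $\FF$, the polytope $N$ is the convex hull of the classes of subrepresentations. It is also the convex hull of the $e$ with $P_{v,e}(1)\neq0$.

Write $[U]=\sum u_i\alpha_i$, and let $h$ be the max-plus evaluation of subtraction-free expressions at $h(x_i)=d_iu_i$ and $h(y_i)=0$. On a Laurent polynomial, $h$ is the maximum of the corresponding linear function over the Newton polytope. By Theorem~\ref{th:characters}(b), $h(x_V)$ is therefore the right-hand side of the claim. Since $h$ satisfies the recursion \eqref{eq:recursion}, it suffices to check that $h=q(U)\den{x_U}{-}$ on one cluster containing $x_U$.

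If $x_i$ lies in this cluster, then $u_i=0$ and $h(x_i)=0$. If $x_V$ lies in it, then by heredity the quantity being maximized is $-\hom(S,U)-\hom(U,V/S)$. For $V\not\cong U$ this vanishes at $S=0$ or at $S=V$, so $h(x_V)=0$. For $V=U$, at least one of the two Hom spaces is a nonzero vector space over $\End(U)$. The maximum is then $-q(U)$, attained at $S=0$.
\end{proof}

In the skew-symmetric case, the equality in the next statement goes back to \cite{BMR}.

\begin{Corollary}\label{cor:brick}
For exceptional $U\not\cong V$, we have $q(U)\den{x_U}{x_V}\le\varepsilon(U,V)$. Equality holds if $\Hom(\tau^{-1}U,\tau U)=0$.
\end{Corollary}
\begin{proof}
The inequality follows from heredity. Define $\sft$ and $\sfr$ using $U$. Every composition $U\to V\to U$ vanishes, so $\sft V\subset\sfr V$. Let $S/\sft V$ be the sum of the images of all maps $\tau^{-1}U\to\sfr V/\sft V$. As $\tau^{-1}U$ is rigid, $\ext(\sfr V/S,U)=\hom(\tau^{-1}U,\sfr V/S)=0$. By hypothesis, $\ext(U,S/\sft V)=\hom(S/\sft V,\tau U)=0$. Now \eqref{eq:ext} gives
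\[
-\eu{S}{U}-\eu{U}{V/S}=\varepsilon(U,V)+\eu{\sfr V/S}{U}+\eu{U}{S/\sft V}\ge\varepsilon(U,V).\qedhere
\]
\end{proof}

From now on $\sft$, $\sff$, $\sfr$ refer to a tilting representation $T=\bigoplus T_i$. The affine case rests on the following pair of inequalities.

\begin{Lemma}\label{lem:monotone}
For rigid $X$ and $Y$, set $\xi=[X]-[Y]$, $a=[\sff X]-[\sff Y]$, and $b=[\sfr X]-[\sfr Y]$. Then
\[
\eu{\xi}{a}\ge q(a),\qquad \eu{b}{\xi}\ge q(b),
\]
with equalities if $Y=0$. Moreover, $\eu{T_i}{a}+\eu{b}{T_i}=\varepsilon(T_i,Y)-\varepsilon(T_i,X)$.
\end{Lemma}
\begin{proof}
Heredity gives $\Ext(\sft X,\sff X)=0=\Ext(\sfr X,X/\sfr X)$, and likewise for $Y$. All the relevant Hom spaces vanish, so
\begin{align*}
\eu{\xi-a}{a}&=\ext(\sft X,\sff Y)+\ext(\sft Y,\sff X),\\
\eu{b}{\xi-b}&=\ext(\sfr X,Y/\sfr Y)+\ext(\sfr Y,X/\sfr X).
\end{align*}
The last claim is \eqref{eq:ext}.
\end{proof}

Assume now that $(Q,D)$ is connected of affine type. We recall the structure of its representations from \cite{DR}.
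\begin{itemize}\itemsep=0pt
\item The form $q$ is positive semidefinite, with radical spanned by a positive vector $\delta$. For $V$ indecomposable, $\eu{V}{\delta}=-\eu{\delta}{V}$ takes finitely many values. It is positive, zero, or negative according as $V$ is preprojective, regular, or preinjective.
\item An indecomposable with a nonzero map to a preprojective is preprojective. Nonzero maps generate a partial order on the indecomposable preprojectives, in which $\tau P<P$ and each element has finitely many predecessors.
\item The regular representations form a product of serial abelian categories, the \emph{tubes}. A tube of rank $p$ has simple objects $E_j$, $j\in\ZZ/p$, with $\tau E_j=E_{j-1}$, and $\sum_j[E_j]$ is a positive multiple of $\delta$. Write $E[i,j]$ for the object with composition factors $E_i,\dots,E_j$ from socle to top. It is rigid exactly when its length in the tube is less than $p$. For $p\ge2$, we have $\eu{E_i}{E_j}=c(\delta_{i,j}-\delta_{i,j+1})$, where $c=q(E_j)$.
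\item There are finitely many regular exceptional representations. For fixed preprojective $P$, almost all non-regular indecomposables $V$ have $\Hom(P,\tau V)\neq0$. Hence $P\oplus V$ is rigid for only finitely many exceptional $V$.
\end{itemize}

\begin{Lemma}\label{lem:defect}
Every dimension vector $z$ with $\eu{z}{\delta}>0$ is the class of a rigid representation.
\end{Lemma}
\begin{proof}
Choose $Z$ of class $z$ with $\hom(Z,Z)$ minimal. A non-split extension has fewer endomorphisms than the split one \cite[Section~2.3]{Ri}, so $\Ext(Z',Z'')=0$ whenever $Z=Z'\oplus Z''$. Some indecomposable summand $P$ is preprojective. A non-rigid indecomposable summand $R$ would contain every simple of its tube as a factor. Since the numbers $\eu{E_j}{P}$ are non-positive and have negative sum, this would give $\Ext(R,P)\ne0$.
\end{proof}

\begin{Proposition}\label{prop:f}
In affine type, let $T$ be tilting and let $X$, $Y$ be rigid, all without preinjective summands. Suppose $X$ and $Y$ have no summand in common with $T$. If $\varepsilon(T_i,X)=\varepsilon(T_i,Y)$ for all $i$, then $X\cong Y$.
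\end{Proposition}
\begin{proof}
Use the notation of Lemma~\ref{lem:monotone}. The $[T_i]$ span $\cQ$, so $\eu{w}{a}+\eu{b}{w}=0$ for all $w\in\cQ$. Taking $w=\xi$ gives
\[
q(a)=q(b)=\eu{\xi}{a}=\eu{b}{\xi}=0.
\]
Thus $a$ and $b$ are multiples of $\delta$. Taking $w$ preprojective shows that $a=b=\lambda\delta$ for some $\lambda$.

\smallskip\noindent\emph{Step 1: $\lambda=0$.}
Otherwise we may assume $\lambda>0$. Then $\eu{X}{\delta}=\eu{Y}{\delta}=:\partial$. Some $T_i$ is preprojective, and for it $\ext(T_i,Y)\ge\eu{T_i}{a}>0$. So $Y$ has a preprojective summand and $\partial>0$. By Lemma~\ref{lem:defect}, for each $m\ge1$ there is a rigid $Z_m$ of class $m[X]+[Y]$. We claim that
\begin{equation}\label{eq:linear}
[\sff Z_m]=m[\sff X]+[\sff Y],\qquad [\sfr Z_m]=m[\sfr X]+[\sfr Y].
\end{equation}

Put $a'=[\sff Z_m]-(m+1)[\sff X]$. Applying Lemma~\ref{lem:monotone} to $(Z_m,X^{m+1})$ and to $(Z_m,Y^{m+1})$ gives $-\eu{\xi}{a'}\ge q(a')$ and $m\eu{\xi}{a'}\ge q(a')$. Hence $q(a')=0$, and the two sides of the first equation in \eqref{eq:linear} differ by a multiple of $\delta$. Let $q_0=q(\sff X)=q(\sff Y)$. The equality case of the lemma gives
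\[
\eu{X}{\sff X}=\eu{Y}{\sff Y}=q_0,\qquad \eu{Z_m}{\sff Z_m}=(m+1)^2q_0,
\]
whence $\eu{X}{\sff Y}=q_0-\lambda\partial$ and $\eu{Y}{\sff X}=q_0+\lambda\partial$. So $\eu{Z_m}{-}$ takes the same value on both sides. As $\eu{Z_m}{\delta}\ne0$, the two sides are equal. The second equation is dual.

Now $Z_m$ has at most $n$ distinct indecomposable summands, and $\eu{Z_m}{\delta}=(m+1)\partial$. Therefore some preprojective summand has multiplicity at least a fixed positive constant times $m$. The length of that summand is bounded independently of $m$, so only finitely many indecomposables occur in the $Z_m$ altogether. Choose $m\ne m'$ such that $Z=Z_m\oplus Z_{m'}$ is rigid. By \eqref{eq:linear}, $\delta$ lies in the span of the classes of the indecomposable summands of $\sff Z$. The same holds for $\sfr Z$, and of course for $T$. Moreover,
\[
\Hom(T,\sff Z)=0,\qquad \Ext(\sfr Z,\sff Z)=0,\qquad \Hom(\sfr Z,T)=0.
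\]

Let $P$ be an indecomposable preprojective summand of $T$. Since $\eu{P}{\delta}\neq0$, some indecomposable summand $P'$ of $\sff Z$ has $\Ext(P,P')\ne0$. So $P'$ is preprojective and $P'<P$. Since $\eu{\delta}{P'}\ne0$, some indecomposable summand $P''$ of $\sfr Z$ has $\Hom(P'',P')\neq0$, so $P''\le P'$. Since $\eu{P''}{\delta}\ne0$, some $T_j$ has $\Ext(P'',T_j)\ne0$, so $T_j<P''$. Taking $P$ minimal gives a contradiction.

\smallskip\noindent\emph{Step 2: $X\cong Y$.}
The representations $\sff X$ and $\sfr X$ are rigid, because $\Ext(\sff X,\sff X)$ embeds in $\Ext(X,\sff X)=0$ and $\Ext(\sfr X,\sfr X)$ embeds in $\Ext(\sfr X,X)=0$. The same holds for $Y$. As $a=b=0$, we may identify $\sff X=\sff Y=:A$ and $\sfr X=\sfr Y=:C$. Let $\gamma_X,\gamma_Y\colon C\to A$ be the compositions through $X$ and $Y$. We claim that
\begin{equation}\label{eq:tangent}
\Hom(C,A)=\End(A)\gamma_X+\gamma_X\End(C).
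\end{equation}
Indeed, the obstruction to lifting $\psi\colon C\to A$ to $X$ lies in $\Ext(C,\sft X)$. By heredity it is the restriction of a class in $\Ext(X,\sft X)$. As $X$ is rigid, this class is the obstruction of some map $X\to A$, which is induced by some $\alpha\in\End(A)$. Then $\psi-\alpha\gamma_X$ lifts to a map $C\to X$, whose image necessarily lies in $\sfr X$. This proves \eqref{eq:tangent}.

By \eqref{eq:tangent}, after extending scalars to $\overline\FF$, the orbit of $\gamma_X$ under $\Aut(A)\times\Aut(C)$ is open in $\Hom(C,A)$. So is the orbit of $\gamma_Y$, and hence the two orbits coincide. By the Noether--Deuring theorem, applied to $\gamma_X$ and $\gamma_Y$ as modules over a triangular matrix algebra, there are automorphisms $\alpha$, $\beta$ over $\FF$ with $\alpha\gamma_X=\gamma_Y\beta$.

We now use $\Ext(X/C,\sft Y)=0$ twice. First, the map $X\to A$ induced by $\alpha$ lifts to some $g\colon X\to Y$, because its restriction to $C$ lifts. Second, $g|_C-\beta\colon C\to\sft Y$ extends to a map $X\to\sft Y$. Subtracting this extension, we may assume that $g$ induces both $\alpha$ and $\beta$. Likewise some $g'\colon Y\to X$ induces their inverses, so $1-g'g$ factors through a map $X/\sfr X\to\sft X$.

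Let $T'\to\sft X$ be a right $\add T$-approximation. It is surjective and its kernel $K$ satisfies $\Ext(T,K)=0$, so $\Ext(X/\sfr X,K)=0$ by heredity. Hence $1-g'g$ factors through $T'$. Since $X$ shares no summand with $T$, this map lies in the radical of $\End(X)$. Thus $g'g$ is invertible, and by symmetry so is $gg'$.
\end{proof}

\begin{Proposition}[{\cite[Conjecture~7.6]{FZ4}} in affine type]\label{prop:affine}
The denominator conjecture holds for every cluster algebra of affine type.
\end{Proposition}
\begin{proof}
Suppose not, and take $T$, $X$, $Y$ as in Lemma~\ref{lem:setup}. By Proposition~\ref{prop:f}, it suffices to show that $\varepsilon(U,X)=\varepsilon(U,Y)$ for each indecomposable summand $U$ of $T$. Call $U$ \emph{long} if it has length $p-1$ in a tube of rank $p$. If $U$ is not long, then $\Hom(\tau^{-1}U,\tau U)=0$ and Corollary~\ref{cor:brick} applies.

\smallskip\noindent\emph{Step 1: denominators at a long summand.}
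Label the tube of a long summand so that $U=E[1,p-1]$. We claim that every non-preinjective exceptional $V\not\cong U$ satisfies
\begin{equation}\label{eq:long}
q(U)\den{x_U}{x_V}=\ext(U,V).
\end{equation}
In the skew-symmetric case this is the formula of Buan and Marsh \cite{BM}.

If $V$ is preprojective, then $\Ext(V,U)=0=\Hom(U,V)$, and $S=0$ attains the bound of Corollary~\ref{cor:brick}. If $V$ is regular without $E_0$ as a factor, then $\varepsilon(U,V)=0$. Otherwise $V=E[i,j]$ with $i\le0\le j$. The nonzero maps $\tau^{-1}U\to V$ have image $E[i,0]$, the nonzero maps $V\to\tau U$ have kernel $E[i,-1]$, and $\ext(U,V)=\ext(V,U)=c$. Thus $\Ext(S,U)\ne0$ forces $S\supset E[i,0]$, while $\Ext(U,V/S)\neq0$ forces $S\subset E[i,-1]$. These conditions exclude each other, so the maximum in Proposition~\ref{prop:formula} is at most $c$. It equals $c$ at $S=E[i,0]$.

This proves \eqref{eq:long}, so $\ext(U,X)=\ext(U,Y)$ for long $U$. It remains to show that $\ext(X,U)=\ext(Y,U)$.

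\smallskip\noindent\emph{Step 2: simplifying $X$ and $Y$.}
Call a tube \emph{special} if it contains a long summand of $T$. Call $T_i$ \emph{inner} if it lies in a special tube, and \emph{outer} otherwise. Let $\cW$ be the span of the $[E_j]$, $j\ne0$, over all special tubes, and set $\cW^\perp=\{v:\eu{\cW}{v}=0\}$. The Euler form is unitriangular on $\cW$, so $\cQ=\cW\oplus\cW^\perp$.

Note that if $P$ is preprojective, $V$ is regular, and $\Ext(V,P)=0$, then $\eu{E_j}{P}=0$ for each factor $E_j$ of $V$. Indeed, these numbers are non-positive and sum to zero. Hence the outer summands have classes in $\cW^\perp$. By Step~1, the inner ones have classes in $\cW$. They therefore form bases of these two spaces.

Modify $X$ as follows. Each indecomposable summand in a special tube is replaced by $E_0$ if it has $E_0$ as a factor, and is deleted otherwise. By the preceding observation the result is rigid, and $\varepsilon(T_i,X)$ is unchanged for outer $T_i$. By Step~1, $\ext(U,X)$ and $\ext(X,U)$ are unchanged for long $U$. Modify $Y$ in the same way, and define $\xi$, $a$, $b$ using the modified representations.

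\smallskip\noindent\emph{Step 3: the estimate.}
The outer summands give
\begin{equation}\label{eq:outer}
\eu{v}{a}+\eu{b}{v}=0\qquad\text{for }v\in\cW^\perp.
\end{equation}
The inner summands now have no nonzero maps to $X$ or $Y$, so \eqref{eq:ext} gives $\xi-a\in\cW^\perp$. Also $\eu{U}{\xi}=\ext(U,Y)-\ext(U,X)=0$ for long $U$.

Let $w$ be the common $\cW$-component of $\xi$ and $a$. Then $\eu{U}{w}=0$ for long $U$, which says that no $[E_{p-1}]$ occurs in $w$. Hence $\tau^{-1}w\in\cW$, and $\eu{E_0}{w}=0$ in each special tube. By \eqref{eq:ext}, the functional $\eu{b}{-}$ is a multiple of $\eu{E_0}{-}$ on the inner summands of a given tube. Thus $\eu{b}{w}=0$.

Since $a-w\in\cW^\perp$, we have $\eu{w}{a-w}=0$ and $\eu{a-w}{w}=-\eu{\tau^{-1}w}{a-w}=0$. Therefore $\eu{w}{a}=q(w)$ and $q(a)=q(w)+q(a-w)$. Taking $v=\xi-w$ in \eqref{eq:outer} and using Lemma~\ref{lem:monotone}, we obtain
\[
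0=\eu{\xi}{a}-q(w)+\eu{b}{\xi}\ge q(a-w)+q(b).
\]
So $b\in\RR\delta$, and $\ext(Y,U)-\ext(X,U)=\eu{b}{U}=0$ for every long $U$.
\end{proof}

Every Dynkin diagram is a full subdiagram of an affine one, so Lemma~\ref{lem:restrict} recovers the theorem of Fu and Geng.

\begin{Corollary}[\cite{FGfin}]\label{cor:finite}
The denominator conjecture holds in finite type.
\end{Corollary}

We turn to part (b) of Theorem~\ref{thm:main}. In rank at most two every seed is acyclic and \cite[Corollary~9]{RuS} applies. The next two propositions cover rank three.

\begin{Proposition}\label{prop:rank3}
The denominator conjecture holds for every acyclic cluster algebra of rank three.
\end{Proposition}
\begin{proof}
Suppose it fails at some seed. By \cite[Corollary~9]{RuS}, the quiver of that seed is an oriented $3$-cycle. In particular $Q$ is connected, and by Corollary~\ref{cor:finite} it is of infinite type. After a mutation at a source, we may assume that $Q$ is not an oriented path. Take $T$, $X$, $Y$ as in Lemma~\ref{lem:setup}.

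\smallskip\noindent\emph{Step 1: slopes.}
Let $\omega(v,w)=\eu{v}{w}-\eu{w}{v}$ and $\omega_{ij}=\omega(\alpha_i,\alpha_j)$. The kernel of $\omega$ is spanned by $\bfk=\omega_{23}\alpha_1-\omega_{13}\alpha_2+\omega_{12}\alpha_3$. By our choice of $Q$, this vector has entries of both signs, so the positive orthant projects to a pointed cone in $\cQ/\RR\bfk$. Hence there are linear forms $\ell$, $\ell'$ vanishing on $\bfk$, with $\ell$ positive on nonzero dimension vectors, such that $\omega(v,w)=\ell(v)\ell'(w)-\ell'(v)\ell(w)$. Compare nonzero dimension vectors by their \emph{slope} $\ell'/\ell$, so that $v\preceq w$ if and only if $\omega(v,w)\ge0$.

If $V$ is exceptional and $S\subset V$, then
\[
\omega(S,V)=\hom(S,V)+\hom(V,V/S)-q(V)\ge0,
\]
as in the proof of Proposition~\ref{prop:formula}. So $S\preceq V\preceq V/S$ for proper nonzero $S$; this is Schofield's stability \cite{Sch}. The quantity maximized in Proposition~\ref{prop:formula} equals both $-\eu{U}{V}+\omega(U,S)$ and $-\eu{V}{U}-\omega(U,V/S)$. For exceptional $U$ and $V$, we conclude that
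\[
-q(U)\den{x_U}{x_V}=(U|V):=\begin{cases}\eu{U}{V}&\text{if }V\preceq U,\\ \eu{V}{U}&\text{if }U\preceq V.\end{cases}
\]
From now on, identify each exceptional representation with the positive multiple $v$ of its class having $q(v)=1$. Then $(v|v)=1$, while $(v|w)\le0$ for $v\ne w$, with equality when $v$ and $w$ are compatible.

Let $t_1\preceq t_2\preceq t_3$ be the summands of $T$. Put $\kappa(v)=\eu{\bfk}{v}=\eu{v}{\bfk}$ and $\kappa_i=\kappa(t_i)$. Give $x_i$ the degree $d_i\bfk_i$. By Theorem~\ref{th:characters}(b), each $x_V$ is then homogeneous of degree $-\kappa([V])$. The exchange relations at the cyclic seed $T$ are homogeneous, so the $\kappa_i$ are positive multiples of one another. They do not all vanish, so after changing the sign of $\bfk$ if necessary we have $\kappa_i>0$.

\smallskip\noindent\emph{Step 2: crossing edges.}
An \emph{edge} is a compatible pair $v\prec v'$, and its \emph{sign} is that of $\kappa(v+v')$. Two edges with four distinct ends \emph{cross} if they can be written $(v,v')$ and $(z,z')$ with $v\preceq z\preceq v'\preceq z'$. We claim that crossing edges have opposite nonzero signs.

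Write $z=\alpha v+\alpha'v'-\gamma\bfk$, where $\alpha,\alpha'\ge0$ are not both zero. Then
\[
0\ge\eu{z}{v}+\eu{v'}{z}=\alpha+\alpha'-\gamma\kappa(v+v'),
\]
so $\gamma\kappa(v+v')>0$. Project radially to the plane $\ell=1$, with the slope as horizontal coordinate and $\bfk$ pointing up. The edge $(v,v')$ is thus either positive with $z$ strictly below it, or negative with $z$ strictly above it. The same applies to $(z,z')$ and $v'$. If the signs agreed, the two segments would meet. The corresponding cones are rational, so this would give two non-isomorphic rigid representations of the same class. The claim follows.

\smallskip\noindent\emph{Step 3: sectors.}
Let $\Psi=-\tau^{-1}$. It is an isometry fixing $\bfk$, and $\eu{\Psi v}{w}=\eu{w}{v}$. Consider the family of vectors $\Psi^jv$, where $j\in\ZZ$ and $v$ is a summand of $T$, $X$, or $Y$. We still call these elements of $T$, $X$, or $Y$. Extend $\preceq$ to this family by comparing first $j$ and then the slope of $v$. Extend $(-|-)$ so that it is $\Psi$-invariant in each argument. Then
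\begin{equation}\label{eq:window}
(v|w)=\eu{w}{v}\qquad\text{whenever }v\preceq w\preceq\Psi v.
\end{equation}

Put $t_{i+3}=\Psi t_i$. Any three consecutive $t_i$ have a unitriangular Gram matrix, so
\begin{equation}\label{eq:k}
\bfk\in\kappa_{i-1}t_{i-1}+\RR t_i+\kappa_{i+1}t_{i+1}.
\end{equation}
It follows that $\kappa_{i-1}\omega(t_{i-1},t_i)=\kappa_{i+1}\omega(t_i,t_{i+1})$. Since $t_1$, $t_2$, $t_3$ span $\cQ$, they do not all have the same slope. Hence $\omega(t_i,t_{i+1})>0$ for all $i$.

Let \emph{sector $i$} consist of the elements $z$ of $X$ and $Y$ with $t_i\preceq z\prec t_{i+1}$. For such $z$,
\begin{equation}\label{eq:sector}
\omega(t_i,z)\ge0,\qquad\omega(z,t_{i+1})>0.
\end{equation}
This is clear for $i=1,2$. For $i=3$, note that $\omega(t_3,t_4)>0$ means that $\tau^{-1}t_1$ has smaller slope than $t_3$. Also $\tau^{-1}$ preserves the order of slopes of non-injective representations. Thus $\omega(v,\Psi w)=\omega(\tau^{-1}w,v)>0$ for all summands $w\preceq t_1$ and $v\succeq t_3$, which gives \eqref{eq:sector}.

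An edge of $X$ or of $Y$ whose ends lie in different sectors modulo $3$ crosses an edge of $T$. The edges of $T$ are positive, so such an edge is negative. By Step~2, two such edges cannot cross. We will nevertheless find two that do.

\smallskip\noindent\emph{Step 4: the contradiction.}
Write $[X]-[Y]=\sum m_zz$, with $m_z>0$ on the summands of $X$ and $m_z<0$ on those of $Y$, and extend $m_z$ periodically. Summing over one period, $\sum m_z(t_i|z)=0$ by hypothesis, while $\sum m_z(v|z)>0$ for every element $v$ of $X$.

Let $\eta_i$ be the sum of $m_zz$ over sector $i$, and let $\xi_i=\eta_i+\eta_{i+1}+\eta_{i+2}$. The number $h=\kappa(\xi_i)$ does not depend on $i$. Exchanging $X$ and $Y$ if necessary, assume $h\ge0$. By \eqref{eq:window} we have $\eu{\xi_i}{t_i}=0$. We also have $\eu{\xi_{i+1}}{w}=\eu{\xi_i}{w}+\omega(w,\eta_i)$ for all $w$. So we may set
\[
p_i=\kappa_{i+1}\eu{\xi_i}{t_{i+1}}=\kappa_{i+1}\omega(\eta_i,t_{i+1}),\qquad
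p_i'=\kappa_i\eu{\xi_{i+1}}{t_i}=\kappa_i\omega(t_i,\eta_i),
\]
and \eqref{eq:k} gives $p'_{i-1}+p_i=h$.

Let $v=\alpha t_i+\beta t_{i+1}-\gamma\bfk$ be an element of $X$ in sector $i$. From \eqref{eq:sector} and $(t_i|v),(t_{i+1}|v)\le0$, we get $0<\alpha\le\gamma\kappa_i$ and $0\le\beta\le\gamma\kappa_{i+1}$. If $v$ is minimal in its sector, then \eqref{eq:window} gives
\[
0<\eu{\xi_i}{v}=\beta p_i/\kappa_{i+1}-\gamma h,
\]
so $p_i>h$ and $p'_{i-1}<0$. If $v$ is maximal in its sector, then $0<\eu{\xi_{i+1}}{v}=\alpha p'_i/\kappa_i-\gamma h$, so $p_i'>h$ and $p_{i+1}<0$. This proves the following.
\begin{itemize}
\item[$(*)$] If an element of $X$ is minimal in sector $i$, then sector $i-1$ is nonempty and no element of $X$ is maximal in it. If an element of $X$ is maximal in sector $i$, then sector $i+1$ is nonempty and no element of $X$ is minimal in it.
\end{itemize}

Suppose $X$ meets only one sector modulo $3$, say sector $i$. By \eqref{eq:sector}, $p'_{i+1}\le0$ and $p_{i+2}\le0$. Hence $h=p_{i+2}=0$, and sector $i+2$ is empty. Since $h=0$, statement $(*)$ holds for $Y$ as well. Applied to a minimal element of sector $i$, it shows that sector $i-1$ is nonempty. This contradicts periodicity.

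So $X$ has elements $v$ and $v'$ in consecutive sectors $i$ and $i+1$. By $(*)$, for each $j\in\{i-1,i,i+1\}$ there is an element $y_j$ of $Y$, in sector $j$ or $j+1$, which comes strictly after all elements of $X$ in sector $j$ and strictly before all those in sector $j+1$. According as $y_i$ lies in sector $i$ or $i+1$, consider
\[
v\prec y_i\prec v'\prec y_{i+1}\prec\Psi v\qquad\text{or}\qquad y_{i-1}\prec v\prec y_i\prec v'\prec\Psi y_{i-1}.
\]
Either chain yields an edge of $X$ and an edge of $Y$ which cross, each with its ends in different sectors modulo $3$. This contradicts Step~3.
\end{proof}

\begin{Proposition}\label{prop:cyclic}
The denominator conjecture holds for every cluster algebra of rank three without an acyclic seed.
\end{Proposition}
\begin{proof}
Every seed is an oriented $3$-cycle. For a seed with denominator vectors $\bfd_i$ and for $\{i,j,l\}=\{1,2,3\}$, put $v_i=\bfd_i/\sqrt{d_i}$ and $r_l=\sqrt{|b_{ij}b_{ji}|}$. By \eqref{eq:recursion}, mutation at $l$ reads
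\[
r_l'=r_ir_j-r_l>0,\qquad v_l'=-v_l+\max(r_jv_i,r_iv_j).
\]
Let $\rho$ be the value of $-\sum r_iv_i$ at the initial seed. Consider a nonempty mutation sequence without immediate repetitions, ending in $l$. We claim that the resulting seed satisfies, componentwise,
\begin{equation}\label{eq:cyclic}
v_l/r_l\ge v_i/r_i,\qquad v_l/r_l\ge v_j/r_j,\qquad (r_ir_j-r_l)v_l=r_iv_i+r_jv_j+\rho.
\end{equation}
The first mutation negates $v_l$, so the claim holds there. If it holds at some seed and we mutate at $i$, then $v_i'=r_jv_l-v_i$. Therefore
\[
\frac{v_i'}{r_i'}-\frac{v_l}{r_l}=\frac{r_i}{r_i'}\Big(\frac{v_l}{r_l}-\frac{v_i}{r_i}\Big)\ge0,\qquad r_iv_i'=r_jv_j+r_lv_l+\rho,
\]
which completes the induction.

The initial vectors $v_1$, $v_2$, $v_3$ together with $\rho$ are the rays of a complete simplicial fan. By \eqref{eq:cyclic}, each mutation inserts a new ray $v_l$ in the interior of the cone spanned by $v_i$, $v_j$, $\rho$. This subdivides that cone into three: the cone of the new cluster, and the two cones to be subdivided by the next two possible mutations. Hence the cones of any finitely many clusters belong to a single simplicial fan, in which each ray other than $\rho$ carries one cluster variable. The result follows.
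\end{proof}

\section{Refuting the conjectures}

In this section we prove parts (c) and (d) of Theorem~\ref{thm:main}. Let $\Sigma$ be the star with three leaves, each joined to the center by a double arrow. As for any tree, all its orientations are mutation equivalent.

\begin{Proposition}\label{prop:star}
The denominator conjecture fails for $\Sigma$.
\end{Proposition}
\begin{proof}
Start from the skew-symmetric matrix in the first row below and mutate as indicated. The last column, computed from \eqref{eq:recursion}, is the denominator vector of the variable $z_s$ created at step $s$.
\[
\begin{array}{c|c|rrrrrr|c}
s&\text{vertex}&b_{12}&b_{13}&b_{14}&b_{23}&b_{24}&b_{34}&\bfd(z_s)\\ \hline
0& &4&-4&2&-8&6&-2& \\
1&4&4&0&-2&4&-6&2&(0,0,0,1)\\
2&3&4&0&-2&-4&2&-2&(0,0,1,2)\\
3&4&0&0&2&0&-2&2&(0,0,2,3)\\
4&2&0&0&2&0&2&2&(0,1,4,6)\\
5&3&0&0&2&0&2&-2&(0,0,3,4)\\
6&4&0&4&-2&4&-2&2&(0,2,6,9)\\
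7&1&0&-4&2&4&-2&-6&(1,4,12,18)\\
8&4&4&8&-2&4&2&6&(2,6,20,27)
\end{array}
\]
The quiver at step $4$ is $\Sigma$. The last two clusters are $(z_7,z_4,z_5,z_6)$ and $(z_7,z_4,z_5,z_8)$. The cluster monomials
\[
z_5^6z_6^7z_7^2\qquad\text{and}\qquad z_4^{16}z_8
\]
both have denominator vector $(2,22,84,123)$. They are distinct because $z_8=(z_7^2+z_4^2z_5^6)/z_6$ is not a Laurent monomial in $z_4,\dots,z_7$.
\end{proof}

Say that a quiver \emph{contains} another if the latter is a full subquiver of a quiver mutation equivalent to the former. This relation is transitive. By Lemma~\ref{lem:restrict}, the conjecture fails for every quiver containing $\Sigma$. Together with Proposition~\ref{prop:affine} and Corollary~\ref{cor:finite}, the next result therefore completes part~(c).

\begin{Proposition}\label{prop:trees}
A tree quiver without multiple arrows which is neither Dynkin nor extended Dynkin contains $\Sigma$.
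\end{Proposition}
\begin{proof}
A tree contains its contraction along any edge $\{u,u'\}$. To see this, orient it so that $u'\to u$ is the only arrow into $u$, mutate at $u$, and delete $u$.

Write $S(l_1,\dots,l_m)$ for the star whose arms have $l_1,\dots,l_m$ edges. A tree as in the statement has at least three leaves. If it has five or more, it contracts to $S(1,1,1,1,1)$. If it has four, it contracts to $S(1,1,1,2)$. If it has three, it contracts to $S(1,2,6)$, $S(1,3,4)$, or $S(2,2,3)$.

Consider $S(l_1,l_2,l_3)$ with $l_2\ge2$. Call its center $a_0$, and call the vertices of its arms $e_i$, $b_i$, $a_i$ respectively. Orient the third arm towards $a_0$, and take $e_1\leftarrow a_0\to b_1\leftarrow b_2$. For $1\le j<l_3$, mutate at $a_0,a_1,\dots,a_j$. This produces the arrows
\[
a_{j+1}\to b_1\to a_j,\qquad a_{j+1}\to e_1\to a_j,\qquad a_j\to a_{j+1},\qquad a_j\to a_{j-1}\to\dots\to a_0.
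\]
Now mutate at $b_1$ and delete it. The result is a tree with an edge $\{a_j,e_1\}$, with arms of lengths $j$ and $l_2-1$ at $a_j$, and with arms of lengths $l_1-1$ and $l_3-j$ at $e_1$. Taking $j=3$ shows that $S(1,2,6)$ contains $S(1,3,4)$. Taking $j=2$ shows that the latter contains $S(2,2,3)$. Taking $j=1$ and contracting $\{a_1,e_1\}$ shows that $S(2,2,3)$ contains $S(1,1,1,2)$.

It remains to treat two stars. Each consists of a center $c$, a set $A$ of three leaves adjacent to $c$, and two more vertices $v$, $w$. Orient $S(1,1,1,1,1)$ as $A\to c\to w$ and $v\to c$. Mutating at $c$, at the vertices of $A$, at $v$, and at $w$ gives a copy of $\Sigma$ on $A\cup\{c\}$. Orient $S(1,1,1,2)$ as $A\to c\to w\to v$. Mutating at $c$, at the vertices of $A$, and then at $w$, $v$, $c$ gives a copy of $\Sigma$ on $A\cup\{v\}$.
\end{proof}

We end with the conjectures of Reading and Stella. Let a non-initial cluster variable have denominator vector $(v_1,\dots,v_n)$. Both conjectures predict that mutating the initial seed at a sink or a source $k$ replaces $v_k$ by $-v_k+\sum_j|b_{kj}|v_j$. For acyclic initial seeds this is \cite[Corollary~10]{RuS}.

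\begin{Proposition}\label{prop:sourcesink}
Conjectures~{\rm 2.7} and~{\rm 2.8} of~{\rm\cite{ReS}} fail for the quiver with arrows $1\rightrightarrows2\to3\to1$ and $4\to3$, which is of type $\widetilde A_{3,1}$.
\end{Proposition}
\begin{proof}
Mutating at $3$ and then at $4$ gives the acyclic quiver with arrows $1\to4\to3\to2$ and $1\to2$, so the type is as claimed. Mutating the original seed at $3$, $1$, $2$ produces the cluster variable
\[
z=\frac{(x_1x_4+x_2)(x_1+x_2x_4)+x_3x_4}{x_1x_2x_3}.
\]
At $x_4=1$, this is the variable used in \cite{BMR} to distinguish denominators from dimension vectors. Its denominator vector is $(1,1,1,0)$, so the prediction after mutating at the source $4$ is $(1,1,1,1)$. However, substituting $x_4=(1+x_3)/x_4'$ gives $(1,1,1,2)$.
\end{proof}

This seed comes from a triangulated annulus, so the example also shows that the statement for surfaces in \cite[Theorem~2.11]{ReS} needs an additional hypothesis. Its rank is minimal, since a seed of rank three with a sink or a source is acyclic.

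\end{document}
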